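\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Wasserstein convergence of penalized Markov processes\\ on unbounded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

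\begin{abstract}
Champagnat, Strickler and Villemonais showed that, for a bounded distance, a penalized coupling condition implies exponential
Wasserstein convergence of conditional distributions to a quasi-stationary distribution. They left the unbounded case open. We prove
that, under their condition and for an arbitrary distance, exponential convergence holds uniformly on bounded sets if and only if a
Foster--Lyapunov inequality holds. For sufficiency, the coupling is needed only on bounded sets. We also obtain a contraction estimate
with the optimal range of H\"older exponents, and a necessary and sufficient criterion for a spectral gap in weighted Lipschitz norm.
No compactness or minorization is assumed, and the killing rate may be unbounded.
\end{abstract}

\section{Introduction}

Let $(\xi_n)_{n\geq1}$ be i.i.d.\ real random variables, and let
\begin{equation}
\label{eq:AR}
X_{n+1}=\frac12X_n+\xi_{n+1}.
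\end{equation}
Suppose that a step from $x$ is survived with probability $e^{-\rho(x)}$, where $\rho\geq0$ is Lipschitz. Two copies of this chain
driven by the same noise approach each other at speed $2^{-n}$. If the noise is bounded, as for Bernoulli convolutions, the chain
lives on a bounded interval. The main theorem of Champagnat, Strickler and Villemonais~\cite{CSV} then shows that the law of $X_n$
given survival converges exponentially fast in Wasserstein distance.

Unbounded noise changes the problem. The chain may now survive by making one very large jump and spending a long time in a region where
$\rho$ is small, and the coupling does not detect this. We shall see that exponential convergence holds for every Lipschitz
$\rho\geq0$ exactly when $\xi_1$ has moments of all orders. The general question, that of convergence for an unbounded distance and of
its relation to Foster--Lyapunov criteria, is posed as open in~\cite[Remark~4]{CSV}. This article answers it.

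In total variation, the corresponding theory is well developed. The uniform case is treated in~\cite{CV16} and Lyapunov criteria
in~\cite{CV23}. Necessary and sufficient conditions in weighted norm are given in~\cite{BCGM}. These results need a minorization,
which fails for~\eqref{eq:AR} when, for instance, the noise is integer valued. They also take as a hypothesis a comparison of survival
probabilities that is uniform in time.

For Wasserstein distances and processes without killing, the basic result is the weak Harris theorem of Hairer, Mattingly and
Scheutzow~\cite{HMS}. For Feynman--Kac semigroups, the closest works that we know besides~\cite{CSV} come from randomly forced PDEs.
Jak\v si\'c, Nersesyan, Pillet and Shirikyan~\cite[Theorem~4.1]{JNPS} obtain convergence, without a rate, on a non-compact space. They
assume a uniform Feller property, uniform irreducibility on compact sets and a growth condition. Martirosyan and
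Nersesyan~\cite[Theorem~2.1]{MN} obtain an exponential rate on a compact space. Their hypotheses are a refined uniform Feller
property, irreducibility on a closed invariant set and, when this set is not the whole space, two further bounds on the long-time
behavior of the semigroup.

We prove exponential convergence from two assumptions: a local form of the coupling condition of~\cite{CSV}, and a Lyapunov inequality
whose rate exceeds the absorption rate. The Lyapunov inequality is also necessary. Under the original coupling condition, the
contraction estimate of~\cite{CSV} persists in a H\"older form, and we determine the exact range of exponents. The same method
characterizes the existence of a spectral gap in weighted Lipschitz norm. For a bounded distance, this turns the sufficient condition
of~\cite{CSV} into a necessary and sufficient one.

The results are stated in Section~\ref{sec:results} and proved in the remainder of Section~\ref{sec:criterion}.
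Section~\ref{sec:Lq} deduces our assumptions from an $L^q$ contraction of the process without killing. Section~\ref{sec:AR} treats the
chain~\eqref{eq:AR}, and Section~\ref{sec:counter} gives a counter-example at the critical H\"older exponent.

\section{A Lyapunov criterion for exponential convergence of conditional distributions in Wasserstein distance}
\label{sec:criterion}

\subsection{Results}
\label{sec:results}

Let $(E,d)$ be a complete separable metric space and let $d_1=1\wedge d$. Given a cost $c\geq0$ on $E^2$, we write $\cW_c(\mu,\mu')$
for the infimum of $\int c\,d\pi$ over the couplings $\pi$ of two probability measures $\mu$ and $\mu'$. Let $\BL$ be the space of
bounded Lipschitz functions, with norm $\|f\|_\BL=\|f\|_\infty+\|f\|_\Lip$. The distance $\cW_{d_1}$ is complete and metrizes weak
convergence. It equals the supremum of $|\mu(f)-\mu'(f)|$ over the functions $f$ that are $1$-Lipschitz for
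$d_1$~\cite[Theorems~5.10, 6.9 and~6.18]{Villani}. The letter $C$ denotes finite constants which may change from line to line.

Let $((X_t)_{t\in I},(\P_x)_{x\in E})$ be a progressively measurable Markov process in $E$, with $I=\R_+$ or $I=\Z_+$. In discrete
time, $\int_s^t\ldots du$ stands for $\sum_{s\leq u<t}$. For a measurable $\rho:E\to\R_+$, set
\[
Z_t=\exp\Big(-\int_0^t\rho(X_u)\,du\Big),\qquad P_tf(x)=\E_x[Z_tf(X_t)],\qquad \Phi_t\mu=\frac{\mu P_t}{\mu P_t\1}.
\]
A probability measure $\nu$ is a \emph{quasi-stationary distribution} if $\Phi_t\nu=\nu$ for all $t\in I$. In this case
$\nu P_t=e^{-\lambda t}\nu$ for some $\lambda\geq0$, its \emph{absorption rate}.

\paragraph{Standing assumption}
For all $t\in I$, $Z_t>0$ almost surely under each $\P_x$, and $P_tf$ is continuous for all $f\in\BL$ (equivalently, for all bounded
continuous $f$).

\bigskip

A coupling $\P_{(x,y)}$ of $\P_x$ and $\P_y$, with components $X$ and $Y$, is \emph{co-adapted} if each component has the Markov
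property with respect to a common filtration. This is the property of Markovian couplings used in~\cite{CSV}. We write $Z^X_t$ and
$Z^Y_t$ for the two penalizations, and $G^X_t=Z^X_t/\E_xZ_t$. The hypothesis of~\cite{CSV} is the following.
\begin{description}
\item[(A)] The function $\rho$ is Lipschitz, and there are $C_A,\gamma>0$ and co-adapted couplings such that, for all $x,y\in E$ and
$t\in I$,
\[
\E_{(x,y)}\big[G^X_t\,d(X_t,Y_t)\big]\leq C_Ae^{-\gamma t}d(x,y).
\]
\end{description}
When $d$ is bounded, \cite[Theorem~2.1]{CSV} deduces from (A) that, for some $C,\alpha>0$,
\begin{equation}
\label{eq:CSV}
\cW_d(\Phi_t\mu,\Phi_t\mu')\leq Ce^{-\alpha t}\,\cW_d(\mu,\mu')\quad\text{for all $\mu$, $\mu'$ and $t\in I$.}
\end{equation}

Let $\Delta(x,y)=d_1(x,y)+|\rho(x)-\rho(y)|$. Our two assumptions are as follows.
\begin{description}
\item[(A$_{\mathrm{loc}}$)] (local penalized coupling) For every bounded $B\subset E$, there are $C,\gamma>0$ and co-adapted
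couplings such that, for all $x,y\in B$ and $t\in I$,
\[
\E_{(x,y)}\big[G^X_t\,\Delta(X_t,Y_t)\big]\leq Ce^{-\gamma t}.
\]
\item[(L)] (Lyapunov condition) There are $\tau\in I\setminus\{0\}$, constants $b,\lambda_1\in(0,\infty)$, a nonempty bounded Borel
set $K$, and a continuous $V:E\to[1,\infty)$, bounded on bounded sets, such that
\[
P_\tau V\leq e^{-\lambda_1\tau}V+b\1_K\qquad\text{and}\qquad
\lambda_1>\lambda_0:=\liminf_{t\to\infty}-\frac1t\log\sup_{x\in K}\E_xZ_t.
\]
\end{description}
Condition (A) implies (A$_{\mathrm{loc}}$). The latter has no factor $d(x,y)$ and does not require $\rho$ to be Lipschitz.

\begin{thm}
\label{thm:main}
Assume (A$_{\mathrm{loc}}$) and (L). There is a unique quasi-stationary distribution $\nu$ such that $\nu(V)<\infty$, and its
absorption rate is $\lambda_0$. There is a continuous function $\eta\leq CV$, bounded away from $0$ on bounded sets, such that
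$P_t\eta=e^{-\lambda_0t}\eta$ and $\nu(\eta)=1$. For some $C,\alpha>0$, for all $t\in I$, all $f\in\BL$ and all $\mu$ with
$\mu(V)<\infty$,
\begin{gather}
\label{eq:main-linear}
\big|e^{\lambda_0t}P_tf-\nu(f)\eta\big|\leq Ce^{-\alpha t}\|f\|_\BL\,V,\\
\label{eq:main}
\cW_{d_1}(\Phi_t\mu,\nu)\leq Ce^{-\alpha t}\,\frac{\mu(V)}{\mu(\eta)}.
\end{gather}
Let $\cP_M=\{\mu:\mu(V)\leq M\mu(\eta)<\infty\}$. Suppose in addition that $P_s[d(o,\cdot)^q]\leq CV$ for some $o\in E$, some $q>1$
and all $s\in I\cap[0,\tau)$. Then, for $1\leq p<q$ and $M>0$, there is $C_M$ such that
\begin{equation}
\label{eq:main-p}
\cW_{d^p}(\Phi_t\mu,\nu)\leq C_M\,e^{-\alpha(1-p/q)t}\quad\text{for all $\mu\in\cP_M$ and $t\in I$.}
\end{equation}
\end{thm}

In particular, \eqref{eq:main} gives the following property, which makes no reference to $V$.
\begin{description}
\item[(E)] (exponential convergence) There are a probability measure $\nu$ and $\alpha>0$ such that, for every bounded
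$B\subset E$,
\[
\sup_{x\in B}\ \sup_{t\in I}\ e^{\alpha t}\,\cW_{d_1}(\Phi_t\delta_x,\nu)<\infty.
\]
\end{description}

\begin{thm}
\label{thm:converse}
If $P_1\1$ is Lipschitz, then (E) implies (L), with $\tau=1$. In particular, under (A), Conditions (E) and (L) are equivalent.
\end{thm}

We next extend the contraction estimate~\eqref{eq:CSV}. Call $\beta$ \emph{admissible} if $0<\beta<1-\lambda_0/\lambda_1$, or if
$\beta=1$ and $V$ is bounded. Set $\omega_\beta(x,y)=d(x,y)^\beta(V(x)+V(y))$.

\begin{thm}
\label{thm:contraction}
Assume (A) and (L), and let $\beta$ be admissible. There is $\alpha>0$ such that, for every $M>0$ and some $C_M$,
\begin{equation}
\label{eq:contraction}
\cW_{d_1}(\Phi_t\mu,\Phi_t\mu')\leq C_M\,e^{-\alpha t}\,\cW_{\omega_\beta}(\mu,\mu')\quad\text{for all $\mu,\mu'\in\cP_M$ and $t\in I$.}
\end{equation}
\end{thm}

\begin{rem}
Under (A) with $d$ bounded, (L) holds with $K=E$, $V=\1$ and any $\lambda_1>\sup\rho$. For $M$ large, $\cP_M$ contains every
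probability measure, so the case $\beta=1$ is~\eqref{eq:CSV}. For unbounded $V$ the range of exponents is optimal: for all
$0<\lambda_0<\lambda_1$, Section~\ref{sec:counter} gives an example in which~\eqref{eq:contraction} fails for every
$\beta\geq1-\lambda_0/\lambda_1$. We make no claim of optimality for the rate $\alpha$.
\end{rem}

Our last theorem dispenses with couplings. Its conditions concern a nonnegative kernel $P$, a function $U\geq1$ and a nonempty Borel
set $K$ on which $U$ is bounded. Let $\cB_U$ be the space of Borel functions with $\|f\|_U:=\sup|f|/U<\infty$. Given a seminorm
$[\,\cdot\,]:\cB_U\to[0,\infty]$, set $\|f\|=\|f\|_U+[f]$ and $\cL=\{f\in\cB_U:[f]<\infty\}$.
\begin{description}
\item[(H0)] (drift) $PU\leq aU+b\1_K$ for some $a\in(0,1)$ and $b>0$, and $\limsup_n(\sup_KP^n\1)^{1/n}=1$.
\item[(H1)] (Doeblin--Fortet inequality) $[Pf]\leq\theta[f]+D\|f\|_U$ for some $\theta\in(0,1)$, some $D>0$ and all $f\in\cL$.
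\item[(H2)] (approximate Harnack inequality) For every $\eps>0$, there are $m,n\in\Z_+$ and $C$ such that, for all nonnegative
$f\in\cL$,
\[
\sup_KP^mf\leq C\inf_KP^nf+\eps\|f\|.
\]
\item[(H3)] (aperiodicity) $\inf_KP^k\1_K>0$ for two consecutive integers $k\geq1$.
\end{description}

\begin{thm}
\label{thm:gap}
Let $(P_t)_{t\in I}$ be any semigroup of sub-Markov kernels on $E$. Let $U:E\to[1,\infty)$, define
\[
[f]=\sup_{x\neq y}\frac{|f(x)-f(y)|}{d_1(x,y)\,(U(x)+U(y))},
\]
and assume that $[U]<\infty$. For $\lambda_0\geq0$, the following are equivalent.
\begin{description}
\item[\textmd{(i)}] There are a quasi-stationary distribution $\nu$ with $\nu(U)<\infty$, a nonnegative $\eta\in\cL$ with
$\nu(\eta)=1$, and $C,\alpha>0$ such that
\[
\big\|e^{\lambda_0t}P_tf-\nu(f)\eta\big\|\leq Ce^{-\alpha t}\|f\|\quad\text{for all $f\in\cL$ and $t\in I$.}
\]
\item[\textmd{(ii)}] The operators $P_t$, $t\in I\cap[0,1]$, are uniformly bounded on $\cL$, and $P=e^{\lambda_0\tau}P_\tau$
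satisfies (H0)--(H3) for some $\tau\in I\setminus\{0\}$ and some nonempty Borel set $K$ on which $U$ is bounded.
\end{description}
\end{thm}

This is a counterpart, in weighted Lipschitz norm, of the total variation criterion of~\cite{BCGM}. It does not use the standing
assumption, so hard killing is allowed. In the setting of~\cite{CSV} it gives the following.

\begin{cor}
\label{cor:bounded}
Assume that $d$ is bounded and $\rho$ is Lipschitz. Take $K=E$, $U=\1$, $[\,\cdot\,]=\|\cdot\|_\Lip$, and $\lambda_0$ as in (L).
Then~\eqref{eq:CSV} holds for some $C,\alpha>0$ if and only if the $P_t$, $t\in I\cap[0,1]$, are uniformly bounded on $\BL$ and
$e^{\lambda_0\tau}P_\tau$ satisfies (H1) and (H2) for some $\tau\in I\setminus\{0\}$.
\end{cor}

\subsection{A spectral gap under Conditions (H0)--(H3)}
\label{sec:abstract}

In this subsection, $U$ is continuous and $P$ preserves bounded continuous functions. The seminorm is lower semicontinuous along
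pointwise convergent sequences, so that $\cL$ is a Banach space, and it satisfies
\begin{equation}
\label{eq:seminorm}
[\1]=0,\qquad [\,|f|\,]\leq[f],\qquad [f]\leq C\|f\|_\BL.
\end{equation}

\begin{prop}
\label{prop:abstract}
Under (H0)--(H3), there are a probability measure $\nu$ with $\nu P=\nu$ and $\nu(U)<\infty$, a nonnegative $\eta\in\cL$ with
$P\eta=\eta$ and $\nu(\eta)=1$, and $\zeta<1$ such that
\[
\|P^kf-\nu(f)\eta\|\leq C\zeta^k\|f\|\quad\text{for all $f\in\cL$ and $k\in\Z_+$.}
\]
\end{prop}

The proof starts from an invariant positive functional, which exists without compactness and need not be a measure a priori. This
construction goes back to Krein and Rutman~\cite{KR}. We then prove an inequality of the type introduced in~\cite{DF}, with the
functional in place of the weak norm. We finish with the two-case argument familiar from proofs of Harris' theorem (see
e.g.~\cite{CM}).

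The drift inequality in (H0) has two consequences that we use repeatedly:
\begin{equation}
\label{eq:drift}
\|Pf\|_U\leq\max\Big(a\|f\|_U,\ \sup_K|Pf|\Big),\qquad P^nU\leq a^nU+b\sum_{k<n}a^{n-1-k}P^k\1.
\end{equation}
The first one implies
\begin{equation}
\label{eq:drift-1}
\|P^n\1\|_U\leq\max_{k\leq n}\ \sup_KP^k\1.
\end{equation}

\begin{lem}
\label{lem:functional}
Under (H0), $\|P^nU\|_U^{1/n}\to1$. Moreover, there is a positive linear functional $\ell$ on $\cB_U$ such that $\ell(U)=1$,
$\ell(Pf)=\ell(f)$ for all $f\in\cB_U$, and $\ell(\1_K)>0$.
\end{lem}

\begin{proof}
The norm of $P^n$ on $\cB_U$ is $\|P^nU\|_U$. It is at least $\sup_KP^n\1/\sup_KU$, and it is $O(z^n)$ for every $z>1$
by~\eqref{eq:drift} and~\eqref{eq:drift-1}. Hence $P$ has spectral radius $1$ on $\cB_U$.

For $z>1$, let $R_z=\sum_{n\geq0}z^{-n-1}P^n$, $w_z=R_zU$ and $A_z=\|w_z\|_U$. Then $U/z\leq w_z\leq A_zU$ and
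$Pw_z=zw_z-U\leq(z-1/A_z)w_z$. It follows that $z-1/A_z\geq1$, so $A_z\to\infty$ as $z\downarrow1$. Choose $x_z$ with
$w_z(x_z)\geq A_zU(x_z)/2$ and set $\ell_z(f)=R_zf(x_z)/w_z(x_z)$. This functional is positive, $\ell_z(U)=1$, and
$|\ell_z(Pf)-z\ell_z(f)|\leq2\|f\|_U/A_z$. Any weak$^*$ cluster point $\ell$ as $z\downarrow1$ is therefore positive and invariant,
with $\ell(U)=1$. The drift inequality gives $\ell(\1_K)\geq(1-a)/b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:abstract}]
We have $|\ell(f)|\leq\|f\|_U$ and, for $f\geq0$,
\begin{equation}
\label{eq:inf}
\inf_KP^nf\leq\ell(f)/\ell(\1_K).
\end{equation}

\noindent\emph{Step 1. A Doeblin--Fortet inequality relative to $\ell$.}

\noindent After multiplying the seminorm by a small constant, we may assume that $\sigma:=\max(\theta,a+D)<1$. By (H1)
and~\eqref{eq:drift},
\[
\|Pf\|\leq\sigma\|f\|+\sup_K|Pf|,
\]
and in particular $P$ is bounded on $\cL$. Applying (H2) to $Pf$ shows that one can always take $m\geq1$ in that condition. Fix such
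$m$, $n$ and $C$ for $\eps=(1-\sigma)/2$. For $f\in\cL$ and $k\geq m$, we have $|P^kf|\leq P^m|P^{k-m}f|$, so
\[
\|P^kf\|\leq\sigma\|P^{k-1}f\|+\eps\|P^{k-m}f\|+C\inf_KP^n|P^{k-m}f|.
\]
Since $\sigma+\eps=1-\eps$, induction on $k$ gives
\[
\|P^kf\|\leq(1-\eps)^{\lfloor k/m\rfloor}\max_{j<m}\|P^jf\|+\frac C\eps\max_{j\leq k}\ \inf_KP^n|P^jf|.
\]
Using~\eqref{eq:inf} and $\ell(|P^jf|)\leq\ell(|f|)$, we obtain $\sigma_1<1$ and $C_1,C_2\geq1$ such that, for all $k\geq0$,
\begin{align}
\|P^kf\|&\leq C_1\sigma_1^k\|f\|+C_1\max_{j\leq k}\ \inf_KP^n|P^jf|\label{eq:DF1}\\
&\leq C_1\sigma_1^k\|f\|+C_2\,\ell(|f|).\label{eq:DF2}
\end{align}

\noindent\emph{Step 2. Contraction on the kernel of $\ell$.}

\noindent Let $\delta=1/(8C_2)$ and choose $k_0$ with $C_1\sigma_1^{k_0}\leq\delta/2$. The sequence $\inf_KP^k\1_K$ is
supermultiplicative, so by (H3) it is positive for all $k$ at least equal to some $k_1$. Set $N=n+k_0+k_1$.

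Let $g\geq0$ satisfy $\|g\|\leq1$ and $\ell(g)\geq\delta$. Then $\|P^{k_0}g\|\geq\ell(P^{k_0}g)\geq\delta$, so~\eqref{eq:DF1} gives
$P^{n+j}g\geq\frac{\delta}{2C_1}\1_K$ for some $j\leq k_0$. Consequently,
\begin{equation}
\label{eq:lower}
P^Ng\geq c\1_K,\quad\text{where $c>0$ does not depend on $g$.}
\end{equation}
Let $\eps_1=2c\,\ell(\1_K)/C_2$ and $\|f\|_*=\ell(|f|)+\eps_1\|f\|$, an equivalent norm on $\cL$. Take $f$ with $\ell(f)=0$ and
$\|f\|=1$. Then $f_\pm=(|f|\pm f)/2$ satisfy $\|f_\pm\|\leq1$ and $\ell(f_\pm)=\ell(|f|)/2$.

If $\ell(|f|)\geq2\delta$, then~\eqref{eq:lower} applies to both $f_+$ and $f_-$, so $|P^Nf|\leq P^N|f|-2c\1_K$.
With~\eqref{eq:DF2}, this yields
\[
\|P^Nf\|_*\leq\ell(|f|)-2c\,\ell(\1_K)+\eps_1\big(\tfrac14+C_2\big)=\ell(|f|)+\eps_1/4.
\]
If $\ell(|f|)<2\delta$, then~\eqref{eq:DF2} gives $\|P^Nf\|\leq1/2$, so $\|P^Nf\|_*\leq\ell(|f|)+\eps_1/2$.

Since $\ell(|f|)\leq1$, in both cases $\|P^Nf\|_*\leq\frac{1+\eps_1/2}{1+\eps_1}\|f\|_*$. The kernel of $\ell$ is invariant under
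$P$, so there is $\zeta<1$ such that $\|P^kf\|\leq C\zeta^k\|f\|$ whenever $\ell(f)=0$.

\medskip
\noindent\emph{Step 3. Identification of the limit.}

\noindent Step~2 applied to $P\1-\1$ shows that $P^k\1$ converges in $\cL$, at rate $\zeta^k$, to some $\eta\geq0$ with $P\eta=\eta$.
Let $\bar\ell=\ell/\ell(\1)$. Step~2 applied to $f-\bar\ell(f)\1$ gives
\begin{equation}
\label{eq:lbar}
\|P^kf-\bar\ell(f)\eta\|\leq C\zeta^k\|f\|.
\end{equation}
Since $\bar\ell(\eta)=1$, there is $x$ with $\eta(x)>0$. By~\eqref{eq:seminorm} and~\eqref{eq:lbar}, the probability measures
$\delta_xP^k/P^k\1(x)$ form a Cauchy sequence for $\cW_{d_1}$. Let $\nu$ be their limit. Since $P$ preserves bounded continuous
functions and $P^{k+1}\1(x)/P^k\1(x)\to1$, we have $\nu P=\nu$. Since $U$ is continuous and $P^kU(x)$ is bounded in $k$
by~\eqref{eq:drift}, we have $\nu(U)<\infty$. We may thus integrate~\eqref{eq:lbar} against $\nu$, which gives
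$\nu(f)=\bar\ell(f)\nu(\eta)$ for all $f\in\cL$. The choice $f=\1$ shows that $\nu(\eta)=1$, so $\nu=\bar\ell$ on $\cL$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:contraction}}
\label{sec:proof-main}

We apply Proposition~\ref{prop:abstract} to a seminorm built from the couplings. Write $\Delta_t=\Delta(X_t,Y_t)$ and
\[
\uZ_t=\exp\Big(-\int_0^t\rho(X_v)\vee\rho(Y_v)\,dv\Big)\leq Z^X_t\wedge Z^Y_t.
\]
Let $t\leq u$ and $X'\in\{X,Y\}$. The function $v\mapsto\uZ_vZ^{X'}_u/Z^{X'}_v$ is nonincreasing on $[t,u]$. Its rate of decrease (its
decrement in discrete time) is at most $\uZ_v|\rho(X_v)-\rho(Y_v)|$. Hence
\begin{equation}
\label{eq:defect}
0\leq D^{X'}_{t,u}:=\uZ_t\frac{Z^{X'}_u}{Z^{X'}_t}-\uZ_u\leq Z^{X'}_u\wedge\int_t^uZ^X_v\Delta_v\,dv.
\end{equation}
Below, $\E$ stands for $\E_{(x,y)}$. The Markov property of each component at time $t$ gives
\begin{equation}
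\label{eq:key}
\E\big[\uZ_t|P_{u-t}f(X_t)-P_{u-t}f(Y_t)|\big]\leq\E\big[\uZ_u|f(X_u)-f(Y_u)|\big]
+\sum_{X'\in\{X,Y\}}\E\big[D^{X'}_{t,u}|f(X'_u)|\big].
\end{equation}
Taking $t=0$ shows that, under (A), each $P_u$ preserves $\BL$. In particular, $P_1\1$ is then Lipschitz.

Fix an admissible $\beta$ and set $P=e^{\lambda_0\tau}P_\tau$ and $t_n=n\tau$. Let $U=V^{1-\beta}$ if $\beta<1$, and $U=V$ if
$\beta=1$. In both cases, $U\leq V$ and $U\leq CV^{1-\beta}$. If $\beta<1$, Jensen's inequality gives
\[
P_\tau U\leq(P_\tau V)^{1-\beta}\leq e^{-(1-\beta)\lambda_1\tau}U+b^{1-\beta}\1_K,\qquad\text{and}\quad(1-\beta)\lambda_1>\lambda_0.
\]
As $\E_xZ_t$ is nonincreasing in $t$, the lower limit defining $\lambda_0$ can be taken along $(t_n)$. Thus $P$ satisfies (H0) with
either of the weights $U$ and $V$. Let $\ell$ be the functional of Lemma~\ref{lem:functional} for $U$ and $K$. The same lemma gives
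\begin{equation}
\label{eq:subexp}
\|P^nV\|_V^{1/n}\to1.
\end{equation}
Let $g=(1-d(\cdot,K))_+$ and $K'=\{g>0\}$. By~\eqref{eq:subexp}, (H0) also holds with the bounded set $K'$ in place of $K$. Fix
$x_0\in K$ and any bounded Borel set $B\supset K'$ large enough that $P\1_B(x_0)>0$.

We prove both theorems at once. For Theorem~\ref{thm:main}, let $\Gamma=B^2$ and $c\equiv1$. For Theorem~\ref{thm:contraction}, let
$\Gamma=\{(x,y)\in E^2:x\neq y\}$ and $c=d$. In either case, for some $\gamma>0$,
\begin{equation}
\label{eq:hyp}
\E[Z^X_t\Delta_t]\leq C\,c(x,y)\,e^{-\gamma t}\,\E_xZ_t\quad\text{for all $(x,y)\in\Gamma$ and $t\in I$.}
\end{equation}
Let $\omega(x,y)=c(x,y)^\beta(V(x)+V(y))$, fix $\theta\in(e^{-\beta\gamma\tau},1)$, and define
\begin{equation}
\label{eq:def-seminorm}
[f]=\sup_{(x,y)\in\Gamma}\ \sup_{n\geq0}\ \frac{e^{\lambda_0t_n}\,\E\big[\uZ_{t_n}|f(X_{t_n})-f(Y_{t_n})|\big]}{\theta^n\,\omega(x,y)}.
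\end{equation}
This seminorm is lower semicontinuous by Fatou's lemma, and it has the first two properties in~\eqref{eq:seminorm}.

\medskip
\noindent\emph{Step 1. Proof of (H1) and of the third property in~\eqref{eq:seminorm}.}

\noindent Let $J_n=\int_{t_n}^{t_{n+1}}Z^X_v\Delta_v\,dv$. By~\eqref{eq:hyp}, $\E J_n\leq Cc(x,y)e^{-\gamma t_n}\E_xZ_{t_n}$. Let
$X'\in\{X,Y\}$ and let $x'$ be its starting point. H\"older's inequality and~\eqref{eq:subexp} give
\begin{align}
e^{\lambda_0t_{n+1}}\E\big[J_n^\beta(Z^{X'}_{t_{n+1}})^{1-\beta}U(X'_{t_{n+1}})\big]
&\leq C\big(c(x,y)e^{-\gamma t_n}P^n\1(x)\big)^\beta\big(P^{n+1}V(x')\big)^{1-\beta}\notag\\
&\leq C\theta^n\omega(x,y).\label{eq:holder}
\end{align}
By~\eqref{eq:defect}, $D^{X'}_{t_n,t_{n+1}}\leq J_n^\beta(Z^{X'}_{t_{n+1}})^{1-\beta}$. Hence~\eqref{eq:key} with $t=t_n$ and
$u=t_{n+1}$ yields $[Pf]\leq\theta[f]+C\|f\|_U$, which is (H1).

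Now let $\|f\|_\BL\leq1$ and $s\in I\cap[0,\tau]$. By~\eqref{eq:defect}, \eqref{eq:key} and~\eqref{eq:hyp},
\[
\E\big[\uZ_{t_n}|P_sf(X_{t_n})-P_sf(Y_{t_n})|\big]\leq2\,\E[Z^X_{t_n+s}\Delta_{t_n+s}]+2\,\E J_n\leq Cc(x,y)e^{-\gamma t_n}\E_xZ_{t_n}.
\]
The left-hand side is also at most $2\,\E_xZ_{t_n}$, so it is at most $C(c(x,y)e^{-\gamma t_n})^\beta\,\E_xZ_{t_n}$.
By~\eqref{eq:subexp},
\begin{equation}
\label{eq:BL}
\|P_sf\|\leq C\|f\|_\BL\quad\text{for all $f\in\BL$ and $s\in I\cap[0,\tau]$.}
\end{equation}
The case $s=0$ completes the proof of~\eqref{eq:seminorm}.

\medskip
\noindent\emph{Step 2. Proof of (H2).}

\noindent Let $S_k=\int_{t_k}^{t_{k+1}}\Delta_v\,dv$ and $R\geq1$. If $\sum_{k<n}S_k\leq R$, then $Z^X_{t_n}\leq e^R\uZ_{t_n}$.
Otherwise $\sum_{k<n}S_k^\beta\geq R^\beta$. Therefore
\[
Z^X_{t_n}\leq e^R\uZ_{t_n}+R^{-\beta}\sum_{k<n}S_k^\beta Z^X_{t_n}.
\]
Multiply by $e^{\lambda_0t_n}f(X_{t_n})$, where $f\in\cL$ is nonnegative, and take expectations. In the first term, bound
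$f(X_{t_n})$ by $f(Y_{t_n})+|f(X_{t_n})-f(Y_{t_n})|$. In the $k$-th term of the sum, use the Markov property at time $t_{k+1}$, the
inequality $S_k^\beta Z^X_{t_{k+1}}\leq J_k^\beta(Z^X_{t_{k+1}})^{1-\beta}$, and~\eqref{eq:holder}. Since $\omega$ is bounded on
$\Gamma\cap B^2$, we obtain
\begin{equation}
\label{eq:harnack0}
\sup_BP^nf\leq e^R\inf_BP^nf+Ce^R\theta^n[f]+CR^{-\beta}\max_{j\leq n}\|P^jf\|_U,
\end{equation}
where $C$ does not depend on $n$, $R$ or $f$.

Take first $f=\1$, and let $m_n=\max_{j\leq n}\sup_KP^j\1$. By~\eqref{eq:drift-1} and~\eqref{eq:inf},
\[
m_n\leq e^R\ell(\1)/\ell(\1_K)+CR^{-\beta}m_n.
\]
Choosing $R$ large shows that $(m_n)$ is bounded. By~\eqref{eq:drift} and~\eqref{eq:drift-1}, applied to both weights,
\begin{equation}
\label{eq:power}
P^nU\leq CU\quad\text{and}\quad P^nV\leq CV\quad\text{for all $n\geq0$.}
\end{equation}
Now~\eqref{eq:harnack0} becomes
\begin{equation}
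\label{eq:harnack}
\sup_BP^nf\leq e^R\inf_BP^nf+C\big(e^R\theta^n+R^{-\beta}\big)\|f\|.
\end{equation}
Choosing $R$ large and then $n$ large gives (H2) on $K'$, with $m=n$.

\medskip
\noindent\emph{Step 3. Proof of (H3).}

\noindent We have $\|P^ng\|_U\geq\ell(g)\geq\ell(\1_K)>0$ for all $n$. By~\eqref{eq:drift}, $\sup_KP^ng$ cannot tend to $0$, so it is
bounded away from $0$ along a sequence $n_i\to\infty$. By~\eqref{eq:harnack}, $\liminf_i\inf_BP^{n_i}g>0$. Since
$P^{n_i+1}g(x_0)\geq P\1_B(x_0)\inf_BP^{n_i}g$, a second use of~\eqref{eq:harnack} gives $\liminf_i\inf_BP^{n_i+1}g>0$. As
$g\leq\1_{K'}$ and $K'\subset B$, (H3) holds on $K'$.

\medskip
\noindent\emph{Step 4. The eigenfunction and the quasi-stationary distribution.}

\noindent Let $\nu$ and $\eta$ be given by Proposition~\ref{prop:abstract}. The function $\eta=\lim_nP^n\1$ does not depend on $B$.
It is continuous, because the convergence is uniform on bounded sets. Since $P\eta=\eta\neq0$, \eqref{eq:drift} gives $\sup_K\eta>0$,
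and then~\eqref{eq:harnack} applied to $\eta$ gives $\inf_B\eta>0$. As $B$ can be arbitrarily large, $\eta$ is bounded away from $0$
on bounded sets. The measure $\nu$ is the weak limit of $\delta_{x_0}P^n/P^n\1(x_0)$, so $\nu(V)<\infty$ by~\eqref{eq:power}.

Let $s\in I\cap[0,\tau]$ and $c_s=\nu(P_s\eta)>0$. For nonnegative $f\in\BL$, Fatou's lemma gives
\begin{equation}
\label{eq:fatou}
\nu P_s(f)=\lim_n\nu P_s(P^nf)\geq c_s\,\nu(f).
\end{equation}
Thus $\nu P_s\geq c_s\nu$ for all such $s$, and so $e^{-\lambda_0\tau}\nu=\nu P_{\tau-s}P_s\geq c_{\tau-s}\,\nu P_s$. Hence
$\nu P_s(U)<\infty$, and dominated convergence turns~\eqref{eq:fatou} into an equality. So $\nu$ is quasi-stationary, with absorption
rate $\lambda_0$. Writing $t=t_n+s$ and applying Proposition~\ref{prop:abstract} to $P_sf$, we deduce from~\eqref{eq:BL} that
\begin{equation}
\label{eq:all-times}
\big\|e^{\lambda_0t}P_tf-\nu(f)\eta\big\|\leq Ce^{-\alpha t}\|f\|_\BL
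\end{equation}
for some $\alpha>0$. This contains~\eqref{eq:main-linear}. Fatou's lemma now gives $P_s\eta\leq e^{-\lambda_0s}\eta$ for all $s\in I$.
Equality holds when $s$ is a multiple of $\tau$, and therefore for all $s$.

\medskip
\noindent\emph{Step 5. Conditional distributions.}

\noindent Let $f$ be $1$-Lipschitz for $d_1$ with $\nu(f)=0$, so that $\|f\|_\BL\leq2$. Set $f_t=e^{\lambda_0t}P_tf$ and
$\eta_t=e^{\lambda_0t}P_t\1$. Then
\[
\mu(\eta)\,\Phi_t\mu(f)=\mu(f_t)+\Phi_t\mu(f)\,\mu(\eta-\eta_t),
\]
and~\eqref{eq:main} follows from~\eqref{eq:main-linear}. Uniqueness of $\nu$ follows from~\eqref{eq:main}.

By H\"older's inequality and~\eqref{eq:power}, $\mu(\eta)=\mu P^n\eta\leq C(\mu P^n\1)^\beta\mu(V)^{1-\beta}$. Since $P_t\1$ is
nonincreasing in $t$, there is $c_M>0$ such that
\begin{equation}
\label{eq:mass}
\mu(\eta_t)\geq c_M\,\mu(V)\quad\text{for all $\mu\in\cP_M$ and $t\in I$.}
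\end{equation}
Under the additional hypothesis of Theorem~\ref{thm:main}, \eqref{eq:power} and~\eqref{eq:mass} bound the $q$-th moment of
$\Phi_t\mu$ uniformly in $t$ and $\mu\in\cP_M$, and $\nu$ has a finite $q$-th moment. For $R\geq1$ we have
$d^p\leq R^pd_1+R^{p-q}d^q$. Integrating against a coupling that is optimal for $d_1$, and taking $R=e^{\alpha t/q}$,
proves~\eqref{eq:main-p}.

Finally, in the setting of Theorem~\ref{thm:contraction}, \eqref{eq:all-times} and the term $n=0$ of~\eqref{eq:def-seminorm} give
\[
|f_t(x)-f_t(y)|\leq Ce^{-\alpha t}\omega_\beta(x,y)\quad\text{and}\quad|\eta_t(x)-\eta_t(y)|\leq C\omega_\beta(x,y).
\]
Inserting these bounds, \eqref{eq:main} and~\eqref{eq:mass} in the identity
\begin{equation}
\label{eq:identity}
\Phi_t\mu(f)-\Phi_t\mu'(f)=\frac{(\mu-\mu')(f_t)-\Phi_t\mu'(f)\,(\mu-\mu')(\eta_t)}{\mu(\eta_t)}
\end{equation}
proves~\eqref{eq:contraction}.\qed

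\subsection{Proof of Theorem~\ref{thm:converse}: (E) implies (L)}
\label{sec:proof-converse}

We take for $V$ a penalized exponential moment of a randomized hitting time. The argument is in the spirit of Kendall's renewal
theorem (see~\cite[Chapter~15]{MT}), but it uses no atom or small set. The second assertion of the theorem follows from the first,
from Theorem~\ref{thm:main} and from the comment after~\eqref{eq:key}.

\medskip
\noindent\emph{Step 1. An eigenfunction.}

\noindent Let $r=\nu(P_1\1)\in(0,1]$ and $P=P_1/r$. By (E), uniformly on bounded sets,
\[
\frac{P^{n+1}\1(x)}{P^n\1(x)}=\frac{\Phi_n\delta_x(P_1\1)}{r}=1+O(e^{-\alpha n}).
\]
These ratios are positive, so $P^n\1$ converges to a positive continuous function $\eta$, bounded on bounded sets. Moreover, for each
$f\in\BL$,
\[
e^f_n:=P^nf-\nu(f)\eta=O(e^{-\alpha n})\quad\text{uniformly on bounded sets.}
\]
Choose an open ball $K$, centered in the support of $\nu$, on which $\eta\geq c>0$. Choose a Lipschitz $\chi:E\to[0,1/2]$ with
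$\{\chi>0\}=K$. Fatou's lemma gives $P\eta\leq\eta$, so $cP^n\chi\leq\eta$ and $\delta:=c\,\nu(\chi)\in(0,1]$. Dominated convergence
in $P^{n+1}\chi=P(P^n\chi)$ then shows that $P\eta=\eta$. In particular, $P^le^f_n=e^f_{n+l}$.

\medskip
\noindent\emph{Step 2. Exponential decay of a taboo kernel.}

\noindent Let $Tf=(1-\chi)Pf$ and $w_l=T^l\eta\leq\eta$. We apply the first entrance decomposition
\[
P^lh=T^lh+\sum_{j<l}T^j(\chi P^{l-j}h)
\]
to $h=e^f_n$, where $f\in\{\chi,\1\}$. Since $|\chi e^f_k|\leq Ce^{-\alpha k}\eta$, we get
\begin{equation}
\label{eq:taboo}
|T^le^f_n|\leq|e^f_{n+l}|+Ce^{-\alpha n}\sum_{j<l}e^{-\alpha(l-j)}w_j.
\end{equation}
On the other hand, $T\eta=(1-\chi)\eta\leq\eta-c\chi$ and $T\leq P$, so
\[
w_{l+n+1}\leq T^lP^n(\eta-c\chi)=(1-\delta)w_l-c\,T^le^\chi_n.
\]
For $1<z\leq e^{\alpha/2}$, let $\Sigma_N=\sum_{l\leq N}z^lw_l$. The last two displays give
\[
\Sigma_N\leq(n+1)z^n\eta+cz^{n+1}\sum_{l\geq0}z^l|e^\chi_{n+l}|+z^{n+1}\big(1-\delta+C'e^{-\alpha n}\big)\Sigma_N,
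\]
where $C'$ does not depend on $n$, $N$ or $z$. Choose $n$ with $C'e^{-\alpha n}\leq\delta/2$, and then $z$ with
$z^{n+1}(1-\delta/2)<1$. It follows that $\sum_lz^lw_l$ is bounded on bounded sets. Since $T^l\1=w_l+T^le^{\1}_0$, \eqref{eq:taboo}
shows that the same is true of $\sum_lz^lT^l\1$.

\medskip
\noindent\emph{Step 3. The Lyapunov function.}

\noindent Let $V=\sum_{l\geq0}z^{l/2}T^l\1\geq1$. The series converges uniformly on bounded sets, so $V$ is continuous and bounded on
bounded sets. From $(1-\chi)PV=z^{-1/2}(V-1)$ we get $PV\leq z^{-1/2}V$ outside $K$, and $PV\leq2V$ on $K$. By Step~1, the number
$\lambda_0$ associated with $K$ is $-\log r$. Hence (L) holds with $\tau=1$ and $\lambda_1=\lambda_0+\frac12\log z$.\qed

\subsection{Proof of Theorem~\ref{thm:gap} and Corollary~\ref{cor:bounded}}
\label{sec:proof-gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The condition $[U]<\infty$ implies that $U$ is locally bounded. Hence all elements of $\cL$, including $U$, are continuous. The
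seminorm is lower semicontinuous and satisfies~\eqref{eq:seminorm}.

Assume (ii). Then $P$ maps $\BL$ to continuous functions, so Proposition~\ref{prop:abstract} applies. Letting $k\to\infty$ in
$P^kP_sf=P_sP^kf$ gives $\nu(P_sf)\eta=\nu(f)P_s\eta$ for all $f\in\cL$ and $s\in I$. Hence $\nu P_s$ is a multiple of $\nu$. Since
$\nu P=\nu$, it follows that $\nu P_s=e^{-\lambda_0s}\nu$ and $P_s\eta=e^{-\lambda_0s}\eta$. Applying the proposition to $P_sf$, for
$s\in I\cap[0,\tau)$, proves (i).

Assume (i). The operators $P_t$, $t\leq1$, are then uniformly bounded on $\cL$. Let $\eps_0=1/(4\nu(U))$ and $K=\{\eta>\eps_0U\}$.
Taking $f=\1$ gives $\eta\leq e^{\lambda_0t}+Ce^{-\alpha t}U$ for all $t$, so $U$ is bounded on $K$. Thus $\eps_0\leq\eta\leq C$ on
$K$. The function $g=(\eta-\eps_0U)_+$ belongs to $\cL$ and satisfies $g\leq C\1_K$ and $\nu(g)\geq3/4$. In particular, $K$ is
nonempty. For $\tau$ large, $P=e^{\lambda_0\tau}P_\tau$ satisfies
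\[
PU\leq\nu(U)\eta+\tfrac14U\leq\tfrac12U+b\1_K\qquad\text{and}\qquad[Pf]\leq\tfrac12\|f\|+\nu(U)[\eta]\,\|f\|_U.
\]
These are the drift inequality and (H1). Finally, $P^nf=\nu(f)\eta+O(e^{-\alpha n\tau}\|f\|)$ uniformly on $K$. This gives the second
part of (H0) for $f=\1$, (H2) with $m=n$ for general $f\geq0$, and (H3) for $f=g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Here $\|\cdot\|_\Lip$ is equivalent to the seminorm of Theorem~\ref{thm:gap}, and (H0) and (H3) always hold. Under the stated
conditions, we therefore have property (i) of that theorem. Applying (H2) to $\eta$ gives $\inf\eta>0$, and
$e^{\lambda_0t}P_t\1\geq\eta/\sup\eta$. Hence~\eqref{eq:CSV} follows from~\eqref{eq:identity}.

Conversely, assume~\eqref{eq:CSV}. For $t$ large, $\Phi_t$ is a strict contraction. The maps $\Phi_s$ commute, so its fixed point
$\nu$ is a quasi-stationary distribution. Let $\lambda$ be its absorption rate. The functions $F^f_t(x)=\Phi_t\delta_x(f)-\nu(f)$
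satisfy $\|F^f_t\|_\BL\leq Ce^{-\alpha t}\|f\|_\Lip$. With $p=e^{-\rho}$, we have
\[
\log(e^{\lambda t}P_t\1)=-\int_0^tF^\rho_s\,ds\quad\text{if $I=\R_+$},\qquad
\log(e^{\lambda t}P_t\1)=\sum_{s<t}\log\big(1+e^\lambda F^p_s\big)\quad\text{if $I=\Z_+$},
\]
and $1+e^\lambda F^p_s\geq\inf p>0$ in the second case. Hence $e^{\lambda t}P_t\1$ converges exponentially fast in $\BL$ to a function
$\eta$ with $\inf\eta>0$, and $\lambda=\lambda_0$. Since $P_tf=(\nu(f)+F^f_t)P_t\1$, property (i) of Theorem~\ref{thm:gap} holds.
Conditions (H1) and (H2) with $K=E$ follow as in the preceding proof.
\end{proof}

\begin{rem}
For bounded $d$, the corollary shows that the couplings in (A) need no Markov property at all. The case $t=0$ of~\eqref{eq:key} holds
for any coupling. Together with $Z^X_t\leq e^{t\sup\rho}Z^Y_t$, it gives, for some constants $C_t$,
\begin{gather*}
\|P_tf\|_\Lip\leq\eps_t\|f\|_\Lip+C_t\|f\|_\infty,\\
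P_tf(x)\leq e^{t\sup\rho}P_tf(y)+\eps_t\,d(x,y)\|f\|_\Lip\quad\text{if $f\geq0$},
\end{gather*}
where $\eps_t=C_Ae^{-\gamma t}\|P_t\1\|_\infty$. Since $e^{\lambda_0t}\eps_t\to0$ by Lemma~\ref{lem:functional}, (H1) and (H2) follow.
\end{rem}

\section{Applications}
\label{sec:applications}

\subsection{Contraction in $L^q$ of the process without killing}
\label{sec:Lq}

In this section, $\rho$ is Lipschitz and possibly unbounded. Let $q\geq1$ and $o\in E$. Assume that there are $C_0,\gamma>0$ and
co-adapted couplings such that, for all $x,y\in E$ and $t\in I$,
\begin{equation}
\label{eq:Lq}
\big(\E_{(x,y)}\,d(X_t,Y_t)^q\big)^{1/q}\leq C_0e^{-\gamma t}d(x,y),
\end{equation}
and that $m(t)=(\E_o\,d(o,X_t)^q)^{1/q}$ is locally bounded in $t$.

\begin{prop}
\label{prop:Lq}
The standing assumption holds. The number $\kappa=\sup_t\E_o\rho(X_t)$ is finite and satisfies
\begin{equation}
\label{eq:kappa}
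\inf_{x\in B}\ \inf_{t\in I}\ e^{\kappa t}\,\E_xZ_t>0\quad\text{for every bounded $B\subset E$.}
\end{equation}
If $q\gamma>\kappa-\inf\rho$ for some $\kappa$ satisfying~\eqref{eq:kappa}, then (A$_{\mathrm{loc}}$) and (L) hold with
$V=(1+d(o,\cdot))^q$. Moreover, \eqref{eq:main-p} then holds for $1\leq p<q$.
\end{prop}

For bounded $d$, the case $q=1$ is~\cite[Proposition~3.1(i)]{CSV}, and the almost sure contraction of~\cite[Section~3.2]{CSV} allows
every $q$.

\begin{proof}
By~\eqref{eq:Lq} and the Markov property, $\E_od(o,X_{t+s})\leq m(s)+C_0e^{-\gamma s}\E_od(o,X_t)$. Taking $s$ large shows that
$\E_od(o,X_t)$ is bounded, so $\sup_t\E_o\rho(X_t)<\infty$. Moreover,
\[
\E_x\rho(X_t)\leq\E_o\rho(X_t)+C_0\|\rho\|_\Lip\,e^{-\gamma t}d(o,x).
\]
Thus $Z_t>0$ almost surely, and Jensen's inequality gives~\eqref{eq:kappa}. By~\eqref{eq:Lq} and the case $t=0$ of~\eqref{eq:key}, the
semigroup preserves $\BL$.

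Let $\rho_*=\inf\rho$. For $x$ in a bounded set, $G^X_t\leq Ce^{(\kappa-\rho_*)t}$. Since $G^X_t$ has mean $1$,
\[
\E_{(x,y)}\big[G^X_td(X_t,Y_t)\big]\leq\big(\E_{(x,y)}\big[G^X_td(X_t,Y_t)^q\big]\big)^{1/q}\leq Ce^{-(\gamma-(\kappa-\rho_*)/q)t}d(x,y).
\]
This proves (A$_{\mathrm{loc}}$). Next, Minkowski's inequality gives
\[
P_tV(x)\leq e^{-\rho_*t}\big(1+m(t)+C_0e^{-\gamma t}d(o,x)\big)^q,
\]
which implies the moment hypothesis of~\eqref{eq:main-p}. Choose $\lambda_1\in(\kappa,\rho_*+q\gamma)$, and then $\tau$ with
$C_0^qe^{-(\rho_*+q\gamma)\tau}<e^{-\lambda_1\tau}$. Then $P_\tau V\leq e^{-\lambda_1\tau}V$ outside a ball $K$, and $P_\tau V$ is
bounded on $K$. Since $\lambda_0\leq\kappa$, (L) holds.
\end{proof}

\begin{exa}
In a separable Hilbert space, let $dX_t=F(X_t)\,dt+dL_t$, where $F$ is Lipschitz and
$\langle F(x)-F(y),x-y\rangle\leq-\gamma\|x-y\|^2$. Let $L$ be a L\'evy process with moments of all orders; it may be arbitrarily
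degenerate. The synchronous coupling satisfies~\eqref{eq:Lq} for every $q$, and $m$ is locally bounded by Gronwall's lemma. So for
every Lipschitz $\rho\geq0$ and every starting point, the conditional distributions converge exponentially fast in all the Wasserstein
distances of order $p<\infty$.
\end{exa}

\subsection{Autoregressive chains}
\label{sec:AR}

For the chain~\eqref{eq:AR} on $E=\R$, the synchronous coupling satisfies (A) for every Lipschitz $\rho$ and every noise. The next
result shows in particular that (A) alone does not imply (E), even if $\rho$ is bounded and the noise has any prescribed number of
moments.

\begin{prop}
\label{prop:AR}
If $\xi_1$ has moments of all orders, then (E) holds for every Lipschitz $\rho\geq0$. Otherwise, (E) fails for some bounded Lipschitz
$\rho\geq0$.
\end{prop}

\begin{proof}
The first statement is Proposition~\ref{prop:Lq} with $q$ large. Assume now that
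$q_*=\sup\{q\geq0:\E(1+|\xi_1|)^q<\infty\}$ is finite. Choose a nondecreasing sequence $q_j\to q_*$ of nonnegative numbers with
$m_j=\E(1+|\xi_1|)^{q_j}<\infty$, and set
\[
H(x)=\sum_{j\geq1}\frac{(1+|x|)^{q_j}}{2^jm_j},\qquad QH(x)=\E H(x/2+\xi_1).
\]
For $\eps>0$, the inequality $(u+v)^q\leq(1+\eps)^qu^q+(1+1/\eps)^qv^q$, with $u=|x|/2$ and $v=1+|\xi_1|$, gives
\[
QH(x)\leq(1+\eps)^{q_*}\sum_{j\geq1}2^{-q_j}\frac{(1+|x|)^{q_j}}{2^jm_j}+(1+1/\eps)^{q_*}.
\]
If $q_*>0$, the last term and each term with $q_j<q_*$ are $o(H(x))$ as $|x|\to\infty$. If $q_*=0$, then $QH=H$. In both cases,
$\limsup_{|x|\to\infty}QH(x)/H(x)\leq2^{-q_*}$. Since $H(x)\leq e^{q_*|x-y|}H(y)$, the functions $\log H$ and $\log QH$ are Lipschitz.
Hence
\[
\rho=\big(\log(2^{q_*}QH/H)\big)_+
\]
is Lipschitz and tends to $0$ at infinity. For this $\rho$, we have $P_1H\leq2^{-q_*}H$. As $\inf H>0$, it follows that
$\lambda_0\geq q_*\log2$, whatever the bounded set $K$.

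Suppose that (E) holds. By Theorem~\ref{thm:converse}, (L) holds with $\tau=1$ and some $\lambda_1>q_*\log2$. Let
$v(u)=\inf_{|x|\geq u}V(x)$ and $\eps\in(0,1/2)$. For $|x|$ large, $x\notin K$ and $e^{-\rho(x)}\P(|\xi_1|\leq\eps|x|)\geq1-\eps$.
Thus, for $u$ large,
\[
e^{-\lambda_1}v(u)\geq(1-\eps)\,v\big((\tfrac12-\eps)u\big).
\]
Choose $\eps$ so small that $q:=(\lambda_1+\log(1-\eps))/|\log(\frac12-\eps)|$ exceeds $q_*$. Iterating the last inequality gives
$v(u)\geq cu^q$ for some $c>0$ and all large $u$. Then $P_1V(0)=e^{-\rho(0)}\E V(\xi_1)=\infty$, which contradicts (L).
\end{proof}

\subsection{A counter-example at the critical H\"older exponent}
\label{sec:counter}

Fix $0<\lambda_0<\lambda_1$, and let $a=e^{-\lambda_1}$ and $r=e^{-\lambda_0}$. Let $(\pi_k)_{k\geq1}$ be the probability distribution
proportional to $k^{-2}a^k$. Equip
\[
E=\big(\{-1,0\}\cup\{a^{-k}:k\geq1\}\big)\times[0,1]
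\]
with the $\ell^1$ distance, and let $o=(0,0)$. From $(-1,u)$, the chain jumps to $(a^{-k},1\wedge a^{-k}u)$ with probability $\pi_k$.
From $(a^{-k},u)$ with $k\geq2$, it moves to $(a^{1-k},0)$. From all other states it moves to $o$. Let $\rho(z,u)=u$ if $z>0$, and
$\rho(z,u)=\lambda_0$ if $z\leq0$. This function is bounded and Lipschitz.

\begin{prop}
This chain satisfies (A), and it satisfies (L) with the given $\lambda_0$ and $\lambda_1$. For $\beta\geq1-\lambda_0/\lambda_1$, the
conclusion of Theorem~\ref{thm:contraction} fails.
\end{prop}

\begin{proof}
Since $\sum_k\pi_ka^{-k}<\infty$, we have $\E_xd(X_n,o)\leq Ca^nd(x,o)$ for all $x$ and $n$. Couple two copies of the chain by using
the same integer $k$. If $x$ and $y$ have different first coordinates, then $d(x,o)+d(y,o)\leq Cd(x,y)$. If they have the same first
coordinate, then $\E_{(x,y)}d(X_1,Y_1)\leq Cd(x,y)$ and $X_2=Y_2$. In both cases, $\E_{(x,y)}d(X_n,Y_n)\leq Ca^nd(x,y)$. On every
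path, $r^n/e\leq Z_n\leq1$, so $G^X_n\leq er^{-n}$. Hence (A) holds with $\gamma=\lambda_1-\lambda_0$.

Let $K=\{z\leq0\}$ and $V(z,u)=1\vee z$. Then $P_1V\leq aV+b\1_K$ for some $b$. We have $\E_{(0,u)}Z_n=r^n$ and, for $n\geq2$,
\begin{equation}
\label{eq:example}
r^{-n}\,\E_{(-1,u)}Z_n=\sum_{k\geq1}\pi_k\,r^{-(k\wedge(n-1))}\,e^{-(1\wedge a^{-k}u)}\leq h:=\sum_{k\geq1}\pi_kr^{-k}<\infty.
\end{equation}
So (L) holds with the stated rates.

Let $x=(-1,0)$ and $y_n=(-1,a^n)$. These points lie in a bounded set, so their Dirac masses belong to a single $\cP_M$.
By~\eqref{eq:example} and dominated convergence, $r^{-n}\E_xZ_n$ and $r^{-n}\E_{y_n}Z_n$ both tend to $h$. For $n\geq2$, the chain is
in $\{z>0\}$ at time $n$ exactly when $k\geq n$. On this event, $Z_n=r$ if the chain starts from $x$, and $Z_n=r/e$ if it starts from
$y_n$. The indicator of $\{z>0\}$ is $1$-Lipschitz for $d_1$. Hence, for some $c,c'>0$ and all large $n$,
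\[
\cW_{d_1}(\Phi_n\delta_x,\Phi_n\delta_{y_n})\geq c\,r^{-n}\sum_{k\geq n}\pi_k\geq c'\,n^{-2}(a/r)^n.
\]
If $\beta\geq1-\lambda_0/\lambda_1$, then $\omega_\beta(x,y_n)=2a^{\beta n}\leq2(a/r)^n$. So~\eqref{eq:contraction} cannot hold with
any $\alpha>0$.
\end{proof}

\end{document}
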